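# Covariance of Light-Front Models: Pair Current for Any Integer Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pair (zero-mode) contribution to the current $j^+$ of a two-fermion bound state of any integer spin $S$ at $q^+=0$. The vertices may contain all eight Dirac structures. They are classified by the power $\nu$ with which they fall off at the end point of the valence region. The pair current is absent for all vertices of a class if and only if $\nu\ge S$. A linear prescription that gives all $2S+1$ covariant form factors from the valence amplitudes exists if and only if $\nu\ge S/3$. We also give, in closed form, a modified numerator whose valence integral equals the covariant amplitude for every spin and every $\nu$. For spin one with derivative coupling, we correct the published pair current and obtain the exact error of the Grach–Kondratyuk magnetic form factor.

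**PACS:** 11.10.St, 12.39.Ki, 13.40.Gp

## 1. Introduction

In light-front dynamics [1] one computes form factors from the valence region $0<k^+<P^+$ of the triangle diagram, usually at $q^+=0$. De Melo, Frederico, Naus and Sauer [2] showed that this region does not give the whole current of a spin-one system. A pair term survives the limit $q^+\to0$, and the angular condition fails without it. They evaluated this term for two couplings and one regulator.

Bakker, Choi and Ji [3] found that, for $\gamma^\mu$-coupling, only the helicity amplitude $0\to0$ is affected. The prescription of Grach and Kondratyuk (GK) [4] omits this amplitude and is then exact. This conclusion was extended to further spin-one vertices in Refs. [5,6]. Jaus [7] argued instead that a derivative coupling puts a zero mode into the magnetic form factor. Choi and Ji [5,8] showed that the outcome depends on the end-point behaviour of the vertex. Recent analyses [9] also treat particular vertices. Angular conditions are known for any spin [10], but we know of no criterion for the existence of an exact prescription beyond spin one.

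General methods for comparing light-front and covariant integrals were given by Ligterink and Bakker [11] and by Paston and Franke [12]. Zero modes can also be handled by decomposing tensor integrals rank by rank [7,13]. Melikhov and Simula [14] extracted spin-0 and spin-1 form factors from tensor components without a minus index.

Here we find the criterion for every integer spin. We identify the linear span of all pair currents of a class of vertices, and then decide when this span contains a covariant current. The resulting threshold, Eq. (18), is our main result. For vertices below the threshold we give an exact replacement of the numerator, which carries the idea of Refs. [7,14] to arbitrary rank and to general pole vertices.

Section 2 describes the covariant current and Section 3 the end-point integration. The models are treated in Section 4. Section 5 contains an analytic example and a summary. The longer proofs are in the Appendix.

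## 2. Electromagnetic current

We use $k^\pm=k^0\pm k_z$ and the Breit frame

$$P=(E,-Q/2,0,0),\qquad P'=(E,Q/2,0,0),\qquad q=P'-P,$$

with $Q>0$, $\eta=Q^2/4M^2$ and $E=M\sqrt{1+\eta}$. Let $\omega$ be the null vector with $\omega\cdot k=k^+$. The light-front polarization vectors of the initial state are

$$e_0=P/M-M\omega/E,\qquad e_i=\hat\imath+P_i\,\omega/E\quad(i=x,y).$$

Primes refer to the final state. We combine these vectors into

$$\begin{aligned}\epsilon&=(1-u^2)e_x+i(1+u^2)e_y+2u\,e_0,\\ \epsilon'&=(1-v^2)e'_x-i(1+v^2)e'_y+2v\,e'_0 .\end{aligned}\tag{1}$$

Both are null, so their $S$-fold tensor powers generate the spin-$S$ polarization tensors. Contracted with these powers, $j^+$ becomes a polynomial in $u$ and $v$. Its coefficient $I_{h'h}$ of $u^{S-h}v^{S-h'}$ is the helicity amplitude $h\to h'$, up to a nonzero constant.

Define

$$\begin{aligned}A&=(1+uv-2\sqrt\eta\,u)(1+uv+2\sqrt\eta\,v),\\ H&=(1+uv)^2+4\eta\,uv,\qquad \sigma=(u+v)^2 .\end{aligned}\tag{2}$$

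Direct multiplication gives

$$\epsilon'\!\cdot\epsilon=-2A,\qquad (q\cdot\epsilon')(q\cdot\epsilon)=Q^2(A-\sigma),\qquad \epsilon^+q\cdot\epsilon'-\epsilon'^+q\cdot\epsilon=2E(A-H).\tag{3}$$

A covariant current that respects parity and time reversal has two terms [15]. They are $(P+P')^\mu$ and $\epsilon^\mu q\cdot\epsilon'-\epsilon'^\mu q\cdot\epsilon$, each multiplied by a homogeneous polynomial in the first two products of Eq. (3). Therefore

$$j^+=U(A,\sigma)+H\,W(A,\sigma),\tag{4}$$

where $U$ and $W$ are homogeneous of degrees $S$ and $S-1$. Their $2S+1$ coefficients are equivalent to the form factors.

The reflections $y\to-y$ and $x\to-x$ leave $k^\pm$ unchanged, and the second exchanges the initial and final states. They imply

$$I_{-h',-h}=I_{hh'}=(-1)^{h'-h}I_{h'h}.\tag{5}$$

These relations hold separately for the valence and pair parts of the current.

We call

$$d=2S-|h|-|h'|$$

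the *depth* of an amplitude. It is the largest number of longitudinal vectors $e_0,e_0'$ that occur in it. Appendix B proves, for integers $S\ge1$ and $\nu\ge0$, that

$$\text{the amplitudes with } d\le2\nu \text{ determine the covariant current (4)}\iff S\le3\nu .\tag{6}$$

## 3. The end-point integration

For any spin and any component of the current, the triangle diagram with pole vertices is a sum of integrals

$$J[N]=i\int\frac{d^4k}{(2\pi)^4}\,\frac{N(k)}{D_1\cdots D_n},\qquad D_i=(k-a_i)^2-m_i^2+i0 .\tag{7}$$

Here $N$ is a polynomial and $a_i=\alpha_iP+\beta_iP'$, with $\alpha_i,\beta_i\ge0$ and $z_i=\alpha_i+\beta_i\le1$. The spectator propagator has $z_i=0$ and the struck fermion has $z_i=1$, so the $z_i$ are never all equal. With $f_i=(k-a_i)_\perp^2+m_i^2$,

$$D_i=(k^+-z_iE)(k^--z_iE)-f_i+i0 .$$

We assume stability and convergence:

$$M_\xi^2\equiv\sum_i\xi_i(m_i^2-a_i^2)+\Big(\sum_i\xi_ia_i\Big)^2>0,\qquad a+b+c\le2n-5,\qquad 2b+c\le2n-5 .\tag{8}$$

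The first condition must hold for all Feynman parameters $\xi_i$. The other two must hold for each monomial $(k^+)^a(k^-)^b$ of $N$ with transverse degree $c$.

Put $x=k^+/E$. The valence part is the result of Cauchy integration over $k^-$ at $x\ne z_i$:

$$V[N]=\frac{E}{16\pi^3}\int d^2k_\perp\int_0^1dx\sum_{\text{poles with }z_i<x}\operatorname{Res}_{k^-}\frac{N}{D_1\cdots D_n}.\tag{9}$$

If only the spectator has $z_i<1$, this is the usual two-body overlap. Otherwise vertex poles contribute as well.

**i) The pair term.** For each distinct value $z$ of the $z_i$, substitute

$$k^+=zE-s/t,\qquad k^-=zE+t$$

in $N/\prod_{z_i\ne z}D_i$ and expand at large $t$. Let $R_z(s,k_\perp)$ be the coefficient of $t^0$, a polynomial in $s$. Then

$$J[N]=V[N]+\sum_zZ_z[N],\tag{10}$$

$$Z_z[N]=-\frac1{16\pi^3}\int d^2k_\perp\int_0^\infty ds\,\frac{R_z(s,k_\perp)}{\prod_{z_i=z}(-s-f_i)} .\tag{11}$$

The proof is in Appendix A. It also shows that $Z_z$ is the limit obtained by dislocating the poles, so $Z_1$ is the pair current of Ref. [2]. The rescaling of $k^\pm$ is the one used in Ref. [12]. Equation (11) retains its subleading terms, which matter when the integrand grows with $t$.

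**ii) A numerator without pair terms.** The denominators are invariant under rotations about the direction of $q$. We may therefore replace $N$ by its average over these rotations,

$$\bar N=\sum_l\rho^{2l}g_l(k^0,k_x),\qquad \rho^2=k_y^2+k_z^2 .$$

Define

$$\widetilde N=\sum_{l,r\ge0}\frac{(-1)^r\,4^l\,l!\,(l+r)!}{r!\,(2l+2r)!}\;k_y^{2l+2r}\,\big(\partial_0^{2r}g_l\big)(k^+,k_x),\tag{12}$$

where $\partial_0$ acts on the first argument. This finite sum does not contain $k^-$, and

$$J[N]=V[\widetilde N].\tag{13}$$

To prove this, start from the rotational average

$$\overline{e^{\alpha k^+}\cosh\beta k_y}=e^{\alpha k^0}\sum_l\frac{\rho^{2l}(\alpha^2+\beta^2)^l}{4^l\,l!^2}.\tag{14}$$

Set $\beta^2=w-\alpha^2$ and compare the coefficients of $w^l$. This shows that Eq. (12), applied to $\rho^{2l}e^{\alpha k^0}$, gives a function whose average is $\rho^{2l}e^{\alpha k^0}$. Expanding in $\alpha$, we find that $\widetilde N$ has the average $\bar N$. Hence $J[N]=J[\widetilde N]$.

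The degree of $\widetilde N$ does not exceed that of $N$, so Eq. (8) still holds. At every $z$, the numerator $\widetilde N$ stays bounded as $t\to\infty$, while at least one denominator grows like $t$. All $R_z$ vanish, and Eq. (10) gives Eq. (13).

No other polynomial in $k^+,k_x,k_y^2$ has the average $\bar N$. Indeed, averaging maps these polynomials onto the polynomials in $k^0,k_x,\rho^2$, and the two spaces have equal dimension in each degree.

The replacement $N\to\widetilde N$ does not involve the denominators. Equation (13) therefore also holds for continuous Nakanishi superpositions [16] of Eq. (7) at fixed $n$, if the weight has finite total variation and $M_\xi^2$ is bounded away from zero. In that case Eq. (A.1) with $b=0$ bounds the absolute valence integral uniformly, and the integrations can be interchanged.

## 4. The models and their pair terms

Let $p=k-P$, $p'=k-P'$ and $m>M/2$. The current in impulse approximation is

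$$j^\mu=i\int\frac{d^4k}{(2\pi)^4}\,\frac{{\rm Tr}\,[\Gamma'(\not p'+m)\gamma^\mu(\not p+m)\Gamma(\not k+m)]}{(k^2-m^2)(p^2-m^2)(p'^2-m^2)},\tag{15}$$

with the Feynman prescription understood. We take the natural-parity vertex

$$\Gamma=\sum_{a,b,c\in\{0,1\}}\Lambda_{abc}(k,P)\,(2k\cdot\epsilon)^{S-b}\,(\not p)^a(\not\epsilon)^b(\not P)^c .\tag{16}$$

The vertex $\Gamma'$ has primed arguments and the reverse order of matrices. The current is then symmetric under exchange of the two states and has the form (4).

Each $\Lambda_{abc}$ is a finite real linear combination of products of factors

$$[(k-zP)^2-\mu^2]^{-1},\qquad 0\le z\le1,\quad \mu>M/2 .$$

We say that the vertex has *damping* $\nu$ if every product contains

- at least $S+1+a$ factors with $z=1$, which regularize the loop;
- at least $\nu+c$ factors with $z<1$, which suppress the end point $x=1$.

Both couplings of Ref. [2] have $S=1$ and $\nu=0$.

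The conditions (8) are satisfied. Since each $a_i$ is $z_iP$ or $z_iP'$, we have $M_\xi^2\ge\min m_i^2-M^2/4>0$. Because $(\gamma^+)^2=0$, the matrix $(\not p'+m)\gamma^+(\not p+m)$ does not contain $k^-$. A term of $j^+$ with indices $a,a'$ thus has degree at most $\ell=2S+1+a+a'$ in $k^-$. Both degrees in Eq. (8) are at most $2\ell+2$, while $n\ge\ell+4$.

At any $z\ne1$, at least $\ell+3$ denominators grow like $t$. Hence $Z_1$ is the only pair term.

**i) Arbitrary integer spin.** Fix $S\ge1$, $M$, $m$ and $Q>0$. Let $\mathcal P_\nu$ be the linear span of the pair currents of all vertices with damping $\nu$. Then

$$\mathcal P_\nu=\{\,I \text{ obeying Eq. (5)}:\ I_{h'h}=0\ \text{ for all } d\le2\nu\,\}.\tag{17}$$

To see that the amplitudes with $d\le2\nu$ have no pair term, put $p^+=-s/t$ and $p^-=t$. Apply to all vectors in the trace the boost that multiplies plus components by $t$ and divides minus components by $t$. The trace is unchanged, and afterwards

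- $p$, $p'$ and the transverse polarization vectors are $O(1)$;
- $k$, $P$, $P'$, $e_0$ and $e_0'$ are $O(t)$;
- $\gamma^+=\not\omega$ is $O(1/t)$.

The numerator is therefore $O(t^{d+c+c'})$. The denominators with $z_i<1$ grow at least like $t^{1+2\nu+c+c'}$. So $R_1=0$ for $d\le2\nu$.

Conversely, Appendix C shows that the pair currents span all the remaining amplitudes. The pure derivative coupling $a=b=c=0$ suffices for this.

The largest depth is $2S$. By Eq. (17), the whole class is free of pair terms if and only if $\nu\ge S$.

Much less damping is needed to obtain the form factors. By a *prescription* we mean a linear map from the amplitudes $I_{h'h}$ to the form factors that is correct on covariant currents. It may depend on $S,M,m,Q$, but not on the vertex functions. The GK rule is an example. A prescription is *exact* for a class if it gives the covariant form factors from the valence amplitudes of every vertex in the class.

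An exact prescription must vanish on $\mathcal P_\nu$, and this condition is also sufficient. Such a map exists precisely when $\mathcal P_\nu$ contains no nonzero covariant current. Equations (6) and (17) now give

$$\boxed{\ \text{an exact prescription exists for damping }\nu\iff\nu\ge S/3\ }\tag{18}$$

When it exists, it consists of solving the linear equations (4) for $U$ and $W$, using only the valence amplitudes with $d\le2\nu$.

For example, $\nu=1$ suffices up to spin three. For $S=3$, the seven form factors follow from $I_{3,\pm3}$, $I_{3,\pm2}$, $I_{3,\pm1}$ and $I_{2,\pm2}$, although $I_{3,0}$ can have a pair term. For $S=4$ and $\nu=1$, no combination of the valence amplitudes works for the whole class.

**ii) Spin one.** Let the vertex function be $\Lambda(p^2)$, as in Ref. [2], and put $\tau=k_\perp^2+m^2-Q^2/4$. Equation (11) becomes

$$\langle R\rangle=-\frac1{16\pi^3}\int d^2k_\perp\int_0^\infty ds\,\frac{R\,\Lambda(p^2)\Lambda(p'^2)}{(p^2-m^2)(p'^2-m^2)},\qquad B\equiv\langle4\tau/E\rangle,\tag{19}$$

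where $p^2=-s-p_\perp^2$ and $p'^2=-s-p_\perp'^2$. The function $B$ is the $B_\gamma$ of Ref. [2]. We use the Cartesian polarizations of that paper: $\epsilon_y$ and $\epsilon_z$ are unit vectors, and $\epsilon_x,\epsilon_x'=(\mp\sqrt\eta,\sqrt{1+\eta},0,0)$.

For $\gamma^\mu$-coupling, only the term $k^-\gamma^+/2$ of $\not k$ survives. It gives $R_1=4\tau\,\epsilon'^+\epsilon^+/E$, in agreement with Ref. [2].

For derivative coupling, $N=4(k\cdot\epsilon')(k\cdot\epsilon)\,T$, where

$$T={\rm Tr}[(\not p'+m)\gamma^+(\not p+m)(\not k+m)]=4\big[k^+\tau+p^+(p^+k^--2k_\perp^2+2m^2)\big].\tag{20}$$

The numerators satisfy

$$\begin{aligned}N_{zz}&=(k^--k^+)^2\,T,\\ N_{xx}+\eta N_{zz}&=4\big[(1+\eta)k_x^2-\eta k^+k^-\big]T,\\ N_{zx}+\sqrt\eta\,N_{zz}&=4k_z\big[\sqrt\eta\,k^++\sqrt{1+\eta}\,k_x\big]T .\end{aligned}$$

At large $t$,

$$\frac T{k^+}=4\tau+\frac{4s(s+2k_\perp^2-2m^2)}{Et}+O(t^{-2}),\qquad \frac{k^+(k^--k^+)^2}{k^2-m^2}=t+\frac{k_\perp^2+m^2-E^2}{E}+O(t^{-1}).$$

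Terms odd in $k_x$ integrate to zero. We obtain $j^{+\rm pair}_{yy}=0$ and

$$\begin{aligned}j^{+\rm pair}_{zz}&=\frac4E\big\langle\tau(k_\perp^2+m^2-E^2)+s(s+2k_\perp^2-2m^2)\big\rangle,\\ j^{+\rm pair}_{xx}&=-\eta\,j^{+\rm pair}_{zz}-4\eta E^2B,\\ j^{+\rm pair}_{zx}&=-\sqrt\eta\,j^{+\rm pair}_{zz}-2\sqrt\eta\,E^2B .\end{aligned}\tag{21}$$

The terms proportional to $B$ are missing in Ref. [2]. The expression printed there for $j^{+\rm pair}_{zz}$ also differs in its overall sign and in the sign of $m^2$ in the term linear in $s$. Reference [2] reports numerical agreement with the covariant current. We cannot reconcile this with its printed formulas, and we check the $B$ term independently in Section 5.

The GK magnetic form factor is $(j^+_{yy}-j^+_{zz}-j^+_{zx}/\sqrt\eta)/2E$ [6]. For derivative coupling, Eq. (21) gives

$$G_M=G_M^{\rm GK,\,val}+E\,B .\tag{22}$$

For the regulator of Ref. [2], $B\ne0$ at $Q=0$, because its integrand has one sign. Equation (22) thus supplies the exact value of a zero mode of the kind expected by Jaus [7]. It does not conflict with Refs. [5,6], where the derivative term carries an extra denominator that grows at the end point.

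## 5. Explicit results and summary

We first apply Eq. (13) to the magnetic form factor for derivative coupling. Up to terms odd in $k_x$, the GK combination has the numerator $2(k_y^2-k_zk^+)T/E$. The trace $T$ is the sum of a rotationally invariant part and $4k_z(k^2-P\cdot P'+3m^2)$. The average of the numerator is therefore

$$-\frac4E\,k^0\rho^2\,(k^2-P\cdot P'+3m^2).$$

Equation (12) then gives

$$G_M=-8\,V\Big[x\,k_y^2\Big(x^2E^2-k_x^2-\tfrac73k_y^2+3m^2-P\cdot P'\Big)\Big].\tag{23}$$

This is an exact two-body overlap, although the GK prescription fails.

All integrals are elementary for $\Lambda=(p^2-m^2)^{-2}$, $Q\to0$ and $M/m\to0$. Put $y=k_\perp^2/m^2$. At the spectator pole, $T=4Mm^2[y+(1-2x)^2]/x$ and $p^2-m^2=-m^2(1+y)/x$. In units of $1/\pi^2m^6$, the charge and the two terms of Eq. (22) are

$$G_C=\frac14\int_0^1dx\,x^4\int_0^\infty dy\,\frac{y\,[y+(1-2x)^2]}{(1+y)^6}=\frac1{336},$$

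$$G_M^{\rm GK,\,val}=\frac14\int_0^1dx\,x^4\int_0^\infty dy\,\frac{(2y+1)[y+(1-2x)^2]}{(1+y)^6}=\frac{23}{1680},$$

$$EB=-\frac1{20}\int_0^\infty\frac{dy}{(1+y)^4}=-\frac1{60}.$$

Hence $G_M=-1/336$. The modified numerator (23) gives the same value,

$$G_M=-\frac12\int_0^1dx\,x^6\int_0^\infty dy\,\frac{\frac32y-y^2}{(1+y)^6}=-\frac1{336}.$$

So does the covariant Feynman-parameter evaluation of Eq. (15), with units restored:

$$G_M=4\int_0^1dz\,z^6\;i\!\int\frac{d^4l}{(2\pi)^4}\,\frac{4(l^2)^2+9m^2l^2}{(l^2-m^2)^7}=-\frac1{336\,\pi^2m^6}.$$

The magnetic moment $G_M/G_C$ is $-1$. The valence GK value is $23/5$, and the pair current of Ref. [2] would leave that value uncorrected.

To summarize, the pair currents of vertices with damping $\nu$ span exactly the helicity amplitudes with $|h|+|h'|<2(S-\nu)$. They are all absent for $\nu\ge S$, and they can be avoided by a linear prescription precisely for $\nu\ge S/3$. Below this threshold the valence amplitudes do not suffice for the class, but the valence integral with the numerator (12) still gives the covariant result. These statements concern covariant pole vertices in the impulse approximation. The damping of the vertex in a given dynamical theory is a separate question.

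## Appendix

### A. Proof of Eqs. (10) and (11)

Fix $k_\perp$ and introduce Feynman parameters. The combined denominator is $(l^+l^--\Omega+i0)^n$, where

$$l^\pm=k^\pm-\bar zE,\qquad \bar z=\sum_i\xi_iz_i,\qquad \Omega=M_\xi^2+\Big(k-\sum_i\xi_ia_i\Big)_\perp^2>0 .$$

For $0\le b\le n-2$, as a distribution in $l^+$,

$$\int dl^-\frac{(l^-)^b}{(l^+l^--\Omega+i0)^n}=2\pi i\,(-1)^n\frac{(n-b-2)!}{(n-1)!}\,\frac{\delta^{(b)}(l^+)}{\Omega^{\,n-b-1}} .\tag{A.1}$$

The case $b=0$ is Yan's formula [17], and the others follow by differentiating in $l^+$. Integrating Eq. (A.1) against powers of $l^+$ reproduces the Wick-rotated integrals. Thus $J[N]$ is the total weight of a distribution in $x$.

A monomial of $N$ containing $(k^-)^b$ contributes to this distribution through terms

$$\partial_x^{\,b'}\int d\xi\;g(\xi)\,\delta(x-\bar z),\qquad b'\le b,$$

multiplied by its powers of $k^+$ and $k_\perp$. The function $g$ is smooth on the simplex. It and its $\xi$-derivatives are $O\big((1+k_\perp^2)^{b+1-n}\big)$. By Eq. (8), every term below is integrable over $k_\perp$.

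We use the integration by parts familiar from the theory of splines. Let a face $F$ of the simplex contain vertices $i,j$ with $z_i\ne z_j$. With $\nabla=\partial/\partial\xi_i-\partial/\partial\xi_j$ and $\delta=\delta(x-\bar z)$,

$$(z_i-z_j)\,\partial_x\!\int_Fg\,\delta=\int_F(\nabla g)\,\delta+\int_{F,\,\xi_i=0}g\,\delta-\int_{F,\,\xi_j=0}g\,\delta .\tag{A.2}$$

Each use removes one derivative and at most one vertex. We repeat it until one of two cases is reached.

- No derivative remains, and the face contains different $z_i$. The term is then a bounded function of $x$, supported in $[0,1]$.
- All vertices of the face have the same $z$. The term is then supported at $x=z$.

For $x\ne z_i$ the $k^-$ integral converges and Cauchy's theorem applies. The bounded terms therefore add up to $V[N]$.

Let $r_z$ be the number of denominators with $z_i\ne z$. Reaching a face of the second kind takes at least $r_z$ steps. A numerator of degree less than $r_z$ in $k^-$ therefore gives no term supported at $z$.

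For a general numerator, put $p^\pm=k^\pm-zE$ and divide as polynomials in $p^-$:

$$N=\Big(\sum_bw_b(p^+,k_\perp)\,(p^-)^b\Big)\prod_{z_i\ne z}D_i+N_{\rm rem}.$$

The leading coefficient of the divisor does not vanish at $p^+=0$, so all coefficients are analytic there. The remainder has degree less than $r_z$. It gives no term supported at $z$, and its ratio to the divisor is $O(1/t)$.

The quotient multiplies only the $n-r_z$ denominators with $z_i=z$. Its degree is at most $n-r_z-3$, so Eq. (A.1) applies to these denominators alone. The resulting $\delta^{(b)}(p^+)$ selects the term $(p^+)^b$ in the Taylor series of $w_b$. The selected terms form exactly the coefficient of $t^0$. Wick rotation replaces $p^+p^-$ by $-s$ and $\frac12dp^+dp^-$ by $i\pi\,ds$. This proves Eqs. (10) and (11).

Finally, dislocate the poles by moving the $a_i$ by amounts of order $\delta_0$. Use Eq. (A.2) only for pairs whose original $z_i$ differ. The terms of the first kind remain uniformly bounded. Those of the second kind lie in a strip of width $O(\delta_0)$ around $z$, and their weights are continuous in $\delta_0$. The integral over the strip therefore tends to $Z_z$.

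### B. Proof of Eq. (6)

The amplitudes with $d\le2\nu$ are the Taylor coefficients of order at most $2\nu$ at the four points $u,v\in\{0,\infty\}$. By Eq. (5), it suffices to consider $(0,0)$ and $(\infty,0)$. We ask when all these coefficients of $U+HW$ vanish. First let $\nu\ge1$.

Near $(0,0)$, the functions

$$y_1=\frac{u+v}{\sqrt A},\qquad y_2=\frac HA-1=2\sqrt\eta\,(u-v)+\dots$$

are local coordinates. In terms of them,

$$\frac{U+HW}{A^S}=(U+AW)(1,y_1^2)+y_2\,W(1,y_1^2).$$

The terms of order at most $2\nu$ vanish if and only if

$$\sigma^{\nu+1}\mid U+AW,\qquad \sigma^\nu\mid W .\tag{B.1}$$

Near $(\infty,0)$, put $w=1/u$. Then

$$w^2\sigma=(1+wv)^2,\qquad w^2A=-2\sqrt\eta\,(w+v)+\dots,\qquad w^2H=(w+v)^2+4\eta\,wv .$$

Let $A^a$ and $A^b$ be the highest powers of $A$ dividing $U$ and $W$. The lowest-order terms of $U$ and $HW$ are proportional to $(w+v)^a$ and to $(w+v)^b[(w+v)^2+4\eta wv]$. They cannot cancel for $\eta>0$. The condition at this point is therefore

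$$A^{2\nu+1}\mid U,\qquad A^{2\nu-1}\mid W .\tag{B.2}$$

Suppose $S\le3\nu$. Equations (B.1) and (B.2) make $U$ divisible by $\sigma^\nu A^{2\nu+1}$, whose degree exceeds $S$. Hence $U=0$. Then $W$ is divisible by $\sigma^{\nu+1}A^{2\nu-1}$, whose degree exceeds $S-1$. Hence $W=0$.

If $S>3\nu\ge3$, the nonzero current $HA^{2\nu-1}\sigma^{S-2\nu}$ satisfies both conditions. If $\nu=0$, the nonzero current $(H-A)\sigma^{S-1}$ vanishes at both points. This proves Eq. (6).

### C. Completion of the proof of Eq. (17)

Fix a depth $d$ with $2\nu<d\le2S$. We show that $\mathcal P_\nu$ contains currents that vanish at smaller depths and take arbitrary values, subject to Eq. (5), at depth $d$. Downward induction on $d$ then proves Eq. (17).

Take the derivative coupling with the vertex functions

$$\Lambda_i=\frac{(m^2-p^2)\,(1-c_ip^2/L)^{-L}}{(k^2-\mu^2)^{\nu_i}},\qquad \nu_1=\nu,\quad \nu_2=d-1-\nu,\quad c_i>0 .$$

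For large integer $L$, the functions $\Lambda_1$, $\Lambda_2$ and $\Lambda_1+\Lambda_2$ all have damping $\nu$. The current is quadratic in the vertex, so the pair term of $\Lambda_1\Lambda_2'+\Lambda_2\Lambda_1'$ belongs to $\mathcal P_\nu$. This term has exactly $d$ denominators that grow like $t$. It therefore vanishes at depths below $d$.

Put $\zeta=k_x+Q/2+ik_y$ and $\zeta'=\zeta-Q$. To leading order in each coefficient,

$$k\cdot\epsilon\simeq-\zeta+u\frac{Et}M+u^2\bar\zeta,\qquad k\cdot\epsilon'\simeq-\bar\zeta'+v\frac{Et}M+v^2\zeta',\qquad T\simeq4E\tau .$$

At depth $d$, the numerator contributes to $R_1$ a nonzero constant times $\tau\,\zeta^{[h]}\bar\zeta'^{[h']}$. Here $\zeta^{[h]}$ means $\zeta^h$ for $h\ge0$ and $\bar\zeta^{|h|}$ for $h<0$, and likewise for $\bar\zeta'^{[h']}$. Let $\Pi_{h'h}$ be the part of $\zeta^{[h]}\bar\zeta'^{[h']}$ that is even in $k_y$. Then $\Pi_{-h',-h}=\Pi_{h'h}$.

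Apart from this identification, the $\Pi_{h'h}$ at fixed depth are linearly independent. They are of two types, with $a+b=2S-d$:

$${\rm Re}\,\zeta^a\bar\zeta'^b\quad(a,b\ge1),\qquad {\rm Re}\,\zeta^a\zeta'^b\quad(a,b\ge0).$$

The transverse Laplacian annihilates the second type and maps the first to $4ab\,{\rm Re}\,\zeta^{a-1}\bar\zeta'^{b-1}$. On the line $k_y=0$, the polynomials $(k_x+Q/2)^a(k_x-Q/2)^b$ with fixed $a+b$ are independent. So the coefficients of the first type in any linear relation vanish. Restricting the remaining relation to that line disposes of the second type.

The reflection $k_x\to-k_x$ maps $\Pi_{h'h}$ to $(-1)^{h'-h}\Pi_{hh'}$. Hence the parts even in $k_x$ are also independent for $h\ge|h'|$. These index pairs label the independent amplitudes under Eq. (5).

Suppose that a nontrivial linear combination of these amplitudes vanished for all $c_1,c_2$ and all large $L$. Let $L\to\infty$, which dominated convergence allows. The regulators become Gaussians, and we obtain

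$$\int d^2k_\perp\;\Phi(k_\perp)\,e^{-c\,[(k_x-\kappa)^2+k_y^2]}=0\qquad\text{for all } c>0,\ |\kappa|<Q/2 .$$

Here $c=c_1+c_2$ and $\kappa=Q(c_2-c_1)/2c$. The polynomial $\Phi$ is $\tau$ times a nontrivial combination of the independent polynomials above. It is nonzero and even in $k_y$.

The integral equals $(\pi/c)\,\big(e^{\nabla_\perp^2/4c}\Phi\big)(\kappa,0)$, so $\nabla_\perp^{2r}\Phi$ vanishes on $k_y=0$ for every $r$. But if $k_y^{2r}\phi(k_x)$ is the lowest term of $\Phi$ in $k_y$, then $\nabla_\perp^{2r}\Phi=(2r)!\,\phi\ne0$ on that line. This contradiction shows that the amplitudes of depth $d$ can be prescribed freely.
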